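\documentclass{amsart}
\usepackage{amssymb}
\usepackage{cancel}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\fraks}{\mathfrak{s}}
\newcommand{\frakt}{\mathfrak{t}}
\newcommand{\D}{\cancel{\partial}}
\newcommand{\SWF}{\mathrm{SWF}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\Arf}{\operatorname{Arf}}
\newcommand{\wt}{\widetilde}

\title[PSC and homology cobordism invariants without spin]{Positive scalar curvature and homology cobordism invariants without the spin condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

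\begin{document}

\begin{abstract}
Konno and Taniguchi determined the local equivalence class of the Seiberg--Witten Floer stable homotopy type of a rational homology $3$-sphere $Y$ in a spin $4$-manifold with $b_2=0$ and positive scalar curvature. We extend their theorem to all spin$^c$ structures, with circle symmetry, and express the class through the Dirac operator of $Y$ perturbed by the mean curvature. The formula forces the Fr{\o}yshov and Rohlin invariants of a homology sphere to agree modulo $2$ even if the $4$-manifold is not spin. Thus $\Sigma(2,3,7)$, which bounds a rational ball, embeds in no closed oriented $4$-manifold with $b_2=0$ and positive scalar curvature. The obstruction also goes beyond homology cobordism in the spin case: every spin rational homology cobordism class contains a manifold that embeds in no such spin $4$-manifold.
\end{abstract}

\maketitle
\tableofcontents

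\section{Introduction}

\subsection{Positive scalar curvature and local equivalence}
Let $Y$ be a rational homology $3$-sphere with a spin$^c$ structure $\frakt$. Manolescu \cite{Ma03} attached to it an $S^1$-equivariant stable homotopy type $\SWF(Y,\frakt)$, which is $\mathrm{Pin}(2)$-equivariant when $\frakt$ is spin \cite{Ma16}. We write $[\SWF(Y,\frakt)]_{G}$ for its local equivalence class, in the sense of Stoffregen \cite{Sto20}, with respect to the group $G$. The $S^1$-class determines the Fr{\o}yshov invariant $\delta$. The $\mathrm{Pin}(2)$-class also determines Manolescu's invariants $\alpha,\beta,\gamma,\kappa$ \cite{Ma14,Ma16} and the Rohlin invariant $\mu\in\Q/2\Z$. We normalize $\mu$ as one eighth of the signature of a spin $4$-manifold bounded by $(Y,\frakt)$.

Suppose that $Y$ is a \emph{cross-section} of a spin rational homology $S^1\times S^3$, denoted $(X,\fraks)$. This means that $Y\subset X$ generates $H_3(X;\Z)$. Konno and Taniguchi \cite[Theorem 1.1]{KT} proved that, if $X$ has a metric of positive scalar curvature (PSC), then
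\begin{equation}\label{eq:KT}
[\SWF(Y,\fraks|_Y)]_{\mathrm{Pin}(2)}=\left[\left(S^0,0,-\tfrac12\lambda_{SW}(X,\fraks)\right)\right]_{\mathrm{Pin}(2)},
\end{equation}
where $\lambda_{SW}$ is the invariant of Mrowka, Ruberman and Saveliev \cite{MRS11}. This refined the equality $\delta=\lambda_{SW}$ of J.~Lin \cite{Lin19} and Lin--Ruberman--Saveliev \cite{LRS18}. They also treated all spin PSC $4$-manifolds with $b_2=0$ \cite[Theorem 7.1]{KT}.

In these results $X$ is spin, and the restriction on $Y$ is a condition on its class in the spin rational homology cobordism group $\Theta^3_{\Q,\mathrm{spin}}$. We prove an extension that applies without a spin structure on $X$, and whose consequences do not factor through this group.

\subsection{Main theorem}
The definition of $\SWF(Y,\frakt)$ involves a rational number $n(Y,\frakt,g)$, obtained from an index whose boundary condition is given by the Dirac operator $\D$ of $(Y,g)$. For a real function $h$ on $Y$, let $n(Y,\frakt,g,h)$ be the number obtained by using $\D+h/2$ instead (Definition~\ref{def:n}).

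\begin{theo}\label{main}
Let $X$ be a closed connected oriented $4$-manifold with $b_2(X)=0$, let $g$ be a PSC metric on $X$, and let $\fraks$ be any spin$^c$ structure on $X$. Let $Y\subset X$ be an oriented rational homology $3$-sphere with mean curvature $H$, and put $\frakt=\fraks|_Y$ and $n_H=n(Y,\frakt,g|_Y,H)$. Then $\D+H/2$ is invertible, and
\begin{equation}\label{eq:main}
[\SWF(Y,\frakt)]_{S^1}=[(S^0,0,n_H)]_{S^1}.
\end{equation}
In particular $\delta(Y,\frakt)=-n_H$. Moreover:
\begin{itemize}
\item[(i)] If $\frakt$ comes from a spin structure on $Y$, which need not extend to a spin structure on $X$, then
\[
\delta(Y,\frakt)+\mu(Y,\frakt)\equiv0\pmod 2 .
\]
\item[(ii)] If $\fraks$ comes from a spin structure on $X$, then
\[
[\SWF(Y,\frakt)]_{\mathrm{Pin}(2)}=[(S^0,0,n_H/2)]_{\mathrm{Pin}(2)}.
\]
If in addition $X$ is a rational homology $S^1\times S^3$ with cross-section $Y$, then $n_H=-\lambda_{SW}(X,\fraks)$.
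\end{itemize}
\end{theo}

Part (ii) contains \eqref{eq:KT}. The new points are that the class is computed from the metric and the mean curvature of $Y$ alone, and the consequence (i).

\begin{rem}
We do not know whether, under the hypothesis of (i), the whole $\mathrm{Pin}(2)$-class is that of a sphere. In that generality we determine only the $S^1$-class and the Rohlin invariant.
\end{rem}

\subsection{Obstructions to PSC metrics}
For $\Z/2$-homology spheres, no assumption on spin or spin$^c$ structures remains.

\begin{cor}\label{cor}
Let $Y$ be a $\Z/2$-homology $3$-sphere that embeds in a closed oriented PSC $4$-manifold with $b_2=0$. Then, for the spin structure of $Y$,
\[
\alpha(Y)\equiv\beta(Y)\equiv\gamma(Y)\equiv\kappa(Y)\equiv\delta(Y)\equiv-\mu(Y)\pmod 2 .
\]
In particular, a homology sphere of Rohlin invariant one that bounds a rational homology ball has no such embedding.
\end{cor}

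For spin $4$-manifolds these congruences follow from \cite{Lin19,LRS18,KT}. The general case cannot be deduced from the rational homology cobordism class of $Y$, since the manifolds in the last sentence are null-cobordant.

Part (i) also has new content when $X$ is spin. The reason is that a second spin structure on $Y$ may extend over $X$ as a spin$^c$ structure only. This leads to the following result.

\begin{theo}\label{every}
Every class in $\Theta^3_{\Q,\mathrm{spin}}$ has a representative $(Y,\frakt)$ such that $Y$ embeds in no closed spin PSC $4$-manifold with $b_2=0$.

For the zero class one can take $Y=S^3_2(4_1)\#\mathbb{RP}^3$, where $4_1$ is the figure-eight knot. This manifold embeds in no closed oriented PSC $4$-manifold with $b_2=0$, spin or not.
\end{theo}

Hence neither \eqref{eq:KT} nor any sharper condition on the spin rational homology cobordism class can characterize the cross-sections of PSC spin rational homology $S^1\times S^3$'s.

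\subsection{Outline of the proof of the main theorem}
The operator $\D+H/2$ is the hypersurface Dirac operator, familiar from Witten's proof of the positive mass theorem \cite{Wi81}. It is the boundary term in the integrated Lichnerowicz formula. Hijazi, Montiel and Zhang \cite{HMZ01} combined that formula with the spectral boundary condition for $\D$ when $H\geq0$. We use the spectral condition for $\D+H/2$, so that no assumption on $H$ is needed. It follows that $n_H$ cannot increase across a PSC cobordism of signature zero with a flat spin$^c$ structure. On an infinite cyclic cover of $X$, periodicity then makes it constant.

To evaluate the constant we pass to a minimal hypersurface, following Schoen and Yau \cite{SY79}, and from there to a connected sum of spherical space forms. A minimal hypersurface approach to \eqref{eq:KT} was proposed in \cite[Remark 1.2]{KT}. Related arguments appear in the work of Kazaras--Ruberman--Saveliev \cite{KRS} and Bamler--Li--Mantoulidis \cite{BLM23}, and we claim no novelty for the cobordism obtained in this way.

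That cobordism need not be spin, so it does not control $\mu$. The operator $\D+H/2$, however, is quaternionic whenever $\frakt$ is spin, and this gives (i). Ruberman and Saveliev \cite{RS07} earlier obtained a Rohlin-type obstruction to PSC on non-orientable $4$-manifolds from an end-periodic Dirac index.

\subsection{Examples}
Fintushel and Stern \cite{FS84} showed that $\Sigma(2,3,7)$, which has $\mu=1$, bounds a rational ball. Akbulut and Larson \cite{AL18} did the same for $\Sigma(2,4j+1,12j+5)$ and $\Sigma(3,3j+1,12j+5)$ with $j$ odd. Corollary~\ref{cor} applies to all of them. For the following family it gives a complete answer.

\begin{theo}\label{ex}
Let $K$ be a strongly negative amphichiral knot with $\Arf(K)=1$, such as $4_1$. For every integer $q$, the homology sphere $Y_q=S^3_{1/q}(K)$ embeds in a rational homology $4$-sphere. The following are equivalent:
\begin{itemize}
\item[(a)] $Y_q$ embeds in a closed oriented PSC $4$-manifold with $b_2=0$;
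\item[(b)] $Y_q$ is a cross-section of a PSC rational homology $S^1\times S^3$;
\item[(c)] $q$ is even.
\end{itemize}
Furthermore, $Y_{\pm1}$ embeds in a closed oriented PSC $4$-manifold with $b_2=1$.
\end{theo}

The last assertion shows that Corollary~\ref{cor} already fails for $b_2=1$.

\subsection{Outline of this paper}
Section~\ref{sec:pre} lists the results that we quote. Section~\ref{sec:lin} defines $n_H$ and proves its monotonicity. Section~\ref{sec:sph} compares $Y$ with a sum of spherical space forms, and Section~\ref{sec:proof} proves Theorem~\ref{main} and Corollary~\ref{cor}. Theorems~\ref{every} and~\ref{ex} are proved in Sections~\ref{sec:emb} and~\ref{sec:ex}.

\section{Preliminaries}\label{sec:pre}

\subsection{Notations}
Manifolds and embeddings are smooth. Manifolds of dimension $3$ and $4$ are oriented. A hypersurface $N$ in a Riemannian $4$-manifold has the unit normal $\nu$ such that $\nu$, followed by the orientation of $N$, gives the ambient orientation. On a boundary, $\nu$ points outward. The mean curvature is $H=\operatorname{div}_N\nu$, so $H=3$ on the boundary of the Euclidean unit ball.

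We identify $S^+|_N$ with the spinor bundle of $N$. On a cylinder the Dirac operators are related by $D^+=\rho(dt)(\partial_t+\D)$. Reversing the orientation of $N$ changes the signs of both $\D$ and $H$. Indices and dimensions of kernels are complex.

A \emph{flat spin$^c$ structure} is a spin$^c$ structure together with a flat unitary connection on its determinant line. A spin structure determines one. A spin$^c$ structure can be made flat whenever $c_1$ is torsion, and the result is unique up to gauge if $b_1=0$.

For a closed hypersurface $Y$ in a closed $4$-manifold $X$, let $W$ be the cobordism from $Y$ to $Y$ obtained by cutting $X$ along $Y$. If $Y$ is connected and non-separating, let $p:\wt X\to X$ be the infinite cyclic cover dual to $Y$. It is a union of consecutive copies $W_j$ of $W$, and we put $W[a,b]=\bigcup_{a\le j\le b}W_j$.

\subsection{Seiberg--Witten Floer stable homotopy type}
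Two objects are locally equivalent if there are equivariant stable maps in both directions that are equivalences on the $S^1$-fixed sets. The triple $(S^0,0,r)$ is the formal desuspension of $S^0$ by $r$ copies of $\mathbb C$ for the group $S^1$, and by $r$ copies of $\mathbb H$ for $\mathrm{Pin}(2)$. We use the following facts from \cite{Ma03,Ma14,Ma16,Kha15,Sto20}.

\begin{itemize}
\item[(F1)] If $g$ is a PSC metric on $Y$, then $\SWF(Y,\frakt)=(S^0,0,n(Y,\frakt,g))$. If $\frakt$ is spin, the $\mathrm{Pin}(2)$-version is $(S^0,0,n(Y,\frakt,g)/2)$.
\item[(F2)] A spin$^c$ rational homology cobordism preserves the $S^1$-local class. A spin one preserves the $\mathrm{Pin}(2)$-local class.
\item[(F3)] The invariant $\delta$ depends only on the $S^1$-local class, and equals $-r$ on $(S^0,0,r)$. For spin $\frakt$, each of $\alpha,\beta,\gamma,\kappa$ is congruent to $-\mu$ modulo $2$.
\end{itemize}
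We also use that $\delta$ is additive under connected sum \cite{Fr10,LM18}.

\begin{lem}\label{surgery}
Fact {\rm(F2)} holds for every connected cobordism $C$ between rational homology spheres with $b_2(C)=0$.
\end{lem}

\begin{proof}
By duality, a connected cobordism between rational homology spheres has Euler characteristic $b_2-2b_1$. Surgery on a loop of infinite order in $H_1$ lowers $b_1$ by one and raises the Euler characteristic by two. It therefore preserves $b_2=0$. A spin$^c$ structure extends over the new $D^2\times S^2$, and so does a spin structure for one of the two framings. After $b_1(C)$ surgeries we have a rational homology cobordism.
\end{proof}

\subsection{Boundary value problems}
Let $N$ be a closed Riemannian $3$-manifold with a flat spin$^c$ structure, and let $h$ be a smooth real function on $N$. Let $E_{>0}(h)$ and $E_{\geq0}(h)$ be the positive and non-negative spectral subspaces of $\D+h/2$ in $L^2_{1/2}$, and put
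\[
k(N,h)=\dim\ker(\D+h/2).
\]

Let $U$ be a complete Riemannian spin$^c$ $4$-manifold with a connection on its determinant line, inducing the given data on $\partial U=N$. No product structure near $N$ is assumed. If $U$ is not compact, assume that outside a compact set the connection is flat and the scalar curvature is uniformly positive. In the terminology of B\"ar and Ballmann \cite{BB12,BB16}, the operator $-(\D+h/2)$ is then adapted to $D^+$, and $D^\pm$ are coercive at infinity. Their theory gives the following.

\begin{itemize}
\item[(B1)] The operator $D^+$ with boundary values in $E_{>0}(h)$ is Fredholm. Denote its index by $\ind(U,h)$. With boundary values in $E_{\geq0}(h)$ the index is $\ind(U,h)+k(N,h)$. In both cases, the smooth compactly supported spinors satisfying the boundary condition are dense in the domain for the graph norm.
\item[(B2)] (\cite[Theorem 8.17]{BB12}) If such a manifold without boundary splits as $U\cup_NU'$ with $\partial U=N$, then its Dirac index is
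\[
\ind(U,h)+\ind(U',-h)+k(N,h).
\]
\end{itemize}

\subsection{Results on positive scalar curvature}
We count $S^3$ as a spherical space form.

\begin{itemize}
\item[(P1)] In a closed PSC $4$-manifold, every non-zero class in $H_3(\,\cdot\,;\Z)$ has the form $\sum c_i[M_i]$. Here the $c_i$ are positive integers and the $M_i$ are disjoint closed connected oriented embedded minimal hypersurfaces whose induced metrics are conformal to PSC metrics \cite{SY79}.
\item[(P2)] A closed connected PSC $3$-manifold $M$ is a connected sum of spherical space forms and copies of $S^1\times S^2$ \cite{Pe03}. For any PSC metrics $g_0,g_1$ on $M$, there is a diffeomorphism $f$ such that $g_0$ and $f^*g_1$ are joined by a path of PSC metrics \cite{Mar12}.
\item[(P3)] A PSC metric extends over the trace of surgeries of codimension at least $3$ to a PSC metric that is a product near the boundary \cite{GL80,Ga87}.
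\end{itemize}

\section{Linear analysis along a hypersurface}\label{sec:lin}

No assumption on Betti numbers is made in the first two subsections.

\subsection{The correction term}

\begin{defi}\label{def:n}
Let $N$ and $h$ be as above. Choose a compact Riemannian spin$^c$ $4$-manifold $Z$ with a connection $A$ on its determinant line, inducing the given data on $\partial Z=N$. Set
\[
n(N,h)=\ind(Z,h)+\frac18\left(\sigma(Z)-\int_Zc_1(A)^2\right),
\]
where $c_1(A)$ is the Chern form. To display the spin$^c$ structure and the metric we write $n(N,\frakt,g,h)$.
\end{defi}

For a rational homology sphere and $h=0$, this is Manolescu's $n(N,\frakt,g)$.

\begin{lem}\label{nprop}
The number $n(N,h)$ is independent of $(Z,A)$ and additive under disjoint union. Moreover:
\begin{itemize}
\item[(i)] $n(N,h)+n(-N,-h)=-k(N,h)$.
\item[(ii)] $n(N,0)$ is constant along a path of metrics on which $\D$ is invertible.
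\item[(iii)] If the flat spin$^c$ structure comes from a spin structure $\frakt$, then $n(N,h)\equiv\mu(N,\frakt)\pmod2$ for every $h$.
\end{itemize}
\end{lem}

\begin{proof}
Deform the metric and connection of $Z$ until they are products near $N$, keeping the data induced on $N$ fixed. This gives a continuous path of Fredholm operators with a fixed boundary condition, so $\ind(Z,h)$ is unchanged. The integral is unchanged by Stokes' theorem.

Do the same for a manifold $Z'$ bounded by $-N$, and glue. The Dirac index of $Z\cup_NZ'$ is $(c_1^2-\sigma)/8$. By (B2) and Novikov additivity, (i) holds when its two terms are computed from $Z$ and $Z'$. Fixing $Z'$ and varying $Z$ proves independence. Additivity is then clear.

Statement (ii) holds because the index changes by the spectral flow of $\D$ \cite{APS}.

For (iii), take $Z$ spin and $A$ trivial. Both $D^+$ and $\D$ are quaternionic linear, and so is $\D+h/2$ because $h$ is real. Hence $\ind(Z,h)$ is even.
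\end{proof}

\subsection{Monotonicity}
Let $U$ have a flat spin$^c$ structure and scalar curvature $s$. For a smooth compactly supported positive spinor $\phi$, the integrated Lichnerowicz formula reads
\begin{equation}\label{eq:reilly}
\int_U|D^+\phi|^2=\int_U\Big(|\nabla\phi|^2+\frac s4|\phi|^2\Big)+\int_{\partial U}\Big\langle\Big(\D+\frac H2\Big)\phi,\phi\Big\rangle .
\end{equation}
See \cite{HMZ01} or \cite[Section 4.5]{KM07}, allowing for their sign conventions. As a check of our signs, a constant spinor on the Euclidean unit ball satisfies $\D\phi=-\frac32\phi$ on the boundary.

\begin{lem}\label{vanish}
Suppose that $U$ is complete, has compact boundary and a flat spin$^c$ structure, and satisfies $s\geq s_0>0$. Then
\[
\ind(U,H)+k(\partial U,H)\leq0.
\]
\end{lem}

\begin{proof}
If $\phi|_{\partial U}\in E_{\geq0}(H)$, the boundary term of \eqref{eq:reilly} is non-negative. Thus $\|D^+\phi\|^2\geq\frac{s_0}4\|\phi\|^2$. By the density statement in (B1), this holds on the whole domain. The operator with boundary values in $E_{\geq0}(H)$ is therefore injective, and its index is at most zero.
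\end{proof}

From now on, $n(N,H)$ and $k(N,H)$ always refer to the induced data and the mean curvature of the hypersurface $N$. Both are zero if $N$ is empty.

\begin{prop}\label{mono}
Let $U$ be a compact PSC $4$-manifold with a flat spin$^c$ structure and $\partial U=-N_0\sqcup N_1$. Then
\[
n(N_1,H)+k(N_1,H)\leq n(N_0,H)+\frac{\sigma(U)}8 .
\]
\end{prop}

\begin{proof}
Use $Z=U$ in Definition~\ref{def:n}. Lemma~\ref{vanish} gives
\[
n(\partial U,H)+k(\partial U,H)\le\sigma(U)/8.
\]
By Lemma~\ref{nprop}(i), the part $-N_0$ of the boundary contributes $-n(N_0,H)$ to the left-hand side.
\end{proof}

\begin{prop}\label{closed}
Let $X$ be a closed PSC $4$-manifold with a flat spin$^c$ structure, and let $Y\subset X$ be a closed hypersurface. Then $k(Y,H)=0$. If $Y$ is the boundary of a domain $U\subset X$, then $n(Y,H)=\sigma(U)/8$.
\end{prop}

\begin{proof}
The Lichnerowicz formula and the index theorem give $\sigma(X)=0$. Hence $\sigma(W)=0$ by Novikov additivity, and Proposition~\ref{mono} applied to $W$ gives $k(Y,H)\le0$.

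If $X=U\cup_YU'$, apply Proposition~\ref{mono} to both pieces. We obtain
\[
-\sigma(U')/8\le n(Y,H)\le\sigma(U)/8 .
\]
The two bounds agree because $\sigma(X)=0$.
\end{proof}

\subsection{The end-periodic Dirac index}
Let $(X,\fraks)$ be a spin rational homology $S^1\times S^3$ with a PSC metric and a cross-section $Y$. Let $Z$ be a compact spin manifold bounded by $Y$. Extend the periodic metric of $W[0,\infty]$ over $Z_\infty=Z\cup_YW[0,\infty]$. There are no irreducible monopoles on $X$, so the definition of $\lambda_{SW}$ \cite{MRS11,LRS18} reduces to
\begin{equation}\label{eq:lambda}
\lambda_{SW}(X,\fraks)=-\ind D^+_{Z_\infty}-\sigma(Z)/8 .
\end{equation}
This is also the form in which it is used in \cite[Section 6]{KT}.

\begin{prop}\label{lambda}
In this situation $\lambda_{SW}(X,\fraks)=-n(Y,H)$.
\end{prop}

\begin{proof}
The Dirac operator of $\wt X$ is invertible, and $k(Y,H)=0$. By (B2),
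\[
\ind(W[-\infty,-1],H)+\ind(W[0,\infty],-H)=0 ,
\]
where $H$ is the mean curvature of $Y$. Neither term is positive, by Lemma~\ref{vanish}, so both vanish. Applying (B2) to $Z_\infty$ now gives $\ind D^+_{Z_\infty}=\ind(Z,H)$. Substitute this into \eqref{eq:lambda}.
\end{proof}

\section{Comparison with spherical space forms}\label{sec:sph}

In this section $X,g,\fraks,Y$ are as in Theorem~\ref{main}, and $Y$ is non-separating. Since $b_2(X)=0$, we can make $\fraks$ flat. If $\fraks$ is spin, we use the flat structure that the spin structure determines. Our goal is the following statement.

\begin{prop}\label{compare}
There are a connected sum $\Sigma$ of spherical space forms, a PSC metric $g_\Sigma$ on it, and a connected spin$^c$ cobordism $C$ from $(\Sigma,\frakt_\Sigma)$ to $(Y,\frakt)$ such that
\[
b_2(C)=0\qquad\text{and}\qquad n(\Sigma,\frakt_\Sigma,g_\Sigma)=n(Y,H).
\]
If $\fraks$ is spin, then $C$ is a spin cobordism.
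\end{prop}

We need two lemmas.

\begin{lem}\label{minimal}
For some $a<b$, there is a closed minimal hypersurface $M$ in the interior of $W[a,b]$ that divides $W[a,b]$ into a cobordism $V_-$ from $Y$ to $M$ and a cobordism $V_+$ from $M$ to $Y$. The metric of $M$ is conformal to a PSC metric. The manifolds $M$ and $V_\pm$ may be disconnected.
\end{lem}

\begin{proof}
Write $[Y]=\sum c_i[M_i]$ as in (P1), and let $\wt M=p^{-1}(\bigcup M_i)$. A loop in $\wt X$ projects to a loop whose intersection number with $[Y]$ is zero. Counting intersections with $\sum c_i\,p^{-1}(M_i)$ along paths from a base point therefore defines a locally constant function
\[
u:\wt X\setminus\wt M\to\Z .
\]
The deck transformation taking $W_j$ to $W_{j+1}$ raises $u$ by one, and $u$ is bounded on the compact set $W_0$. So there are $a<b$ with $u<0$ on $W[-\infty,a]$ and $u>0$ on $W[b,\infty]$.

Let $M$ be the boundary of the closure of $\{u\le0\}$. The function $u$ is constant along each side of each component of $\wt M$. Hence $M$ is a union of components of $\wt M$, and it lies in the interior of $W[a,b]$. Each component of $M$ covers some $M_i$, so it is minimal and its metric is conformal to a PSC metric. Take for $V_-$ and $V_+$ the closures of $\{u\le0\}$ and $\{u>0\}$ in $W[a,b]$.
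\end{proof}

\begin{lem}\label{handles}
Let $M$ be a non-empty closed $3$-manifold with a flat spin$^c$ structure and a metric conformal to a PSC metric. Then there are a connected sum $\Sigma$ of spherical space forms with a PSC metric, and a connected cobordism $R$ from $\Sigma$ to $M$, such that:
\begin{itemize}
\item[(i)] $H_2(R;\Q)=0$, and $H_1(M;\Q)\to H_1(R;\Q)$ is injective;
\item[(ii)] the flat spin$^c$ structure extends over $R$, as a spin structure if it is one;
\item[(iii)] $n(\Sigma,0)=n(M,0)$ for the induced structure on $\Sigma$.
\end{itemize}
\end{lem}

\begin{proof}
By (P2), $M$ is obtained by $0$-surgeries from a disjoint union $M_0$ of round spherical space forms. Let $T$ be the trace of these surgeries, with a metric as in (P3). Each component of $T$ contains one component of $M$.

By the second part of (P2), we can choose the identification of the outgoing boundary of $T$ with $M$ so that the boundary metric is joined, through PSC metrics, to a metric conformal to the given one. Orient $T$, and hence $M_0$, using this identification. The operator $\D$ is invertible for every PSC metric, and the dimension of its kernel is conformally invariant \cite{Hi74}. By Lemma~\ref{nprop}(ii), we may thus assume that $M$ carries the boundary metric of $T$.

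Let $\Sigma$ be the connected sum of all components of $M_0$. Let $T'$ be the trace from $M_0$ to $\Sigma$, again with a metric as in (P3). Put $R=(-T')\cup_{M_0}T$. This is a connected PSC cobordism, and it is a product near its boundary.

Up to homotopy, $R$ is $M_0$ with arcs attached, so $H_2(R;\Q)=0$. Viewed from $M$, it is built by attaching $3$-handles and then $1$-handles. This proves (i).

The attaching regions of these handles are unions of copies of $S^2\times D^1$ and $D^3$. On each such copy, a flat spin$^c$ structure is isomorphic to the one given by the unique spin structure. It therefore extends over the handle, which proves (ii).

Finally, apply Proposition~\ref{mono} to $R$ and to $-R$. The signatures and mean curvatures vanish, so we get $n(M,0)\le n(\Sigma,0)$ and the reverse inequality.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{compare}]
Since $b_2(X)=0$ and $Y$ is a rational homology sphere, the Mayer--Vietoris sequence gives $H_2(W;\Q)=0$, and then $H_2(W[a,b];\Q)=0$. Take $M$ and $V_\pm$ from Lemma~\ref{minimal}. The intersection forms of $V_\pm$ vanish, because these manifolds lie in $W[a,b]$.

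The two copies of $Y$ bounding $W[a,b]$ have the same metric, mean curvature and flat structure, and $M$ is minimal. Proposition~\ref{mono} for $V_+$ and $V_-$ gives
\[
n(Y,H)\le n(M,0)\le n(Y,H).
\]
Take $\Sigma$ and $R$ from Lemma~\ref{handles}. Then $n(\Sigma,0)=n(Y,H)$.

Put $C=R\cup_MV_+$. It is spin$^c$, and it is spin if $\fraks$ is. It is connected, because $R$ is connected and every component of $V_+$ meets $M$. By Lemma~\ref{handles}(i) and the Mayer--Vietoris sequence, $H_2(V_+;\Q)\to H_2(C;\Q)$ is onto. So the rational intersection form of $C$ vanishes. This form is non-degenerate, since $\partial C$ consists of rational homology spheres. Hence $b_2(C)=0$.
\end{proof}

\section{The proof of Theorem~\ref{main}}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Make $\fraks$ flat, as in Section~\ref{sec:sph}. The operator $\D+H/2$ is invertible by Proposition~\ref{closed}.

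Suppose first that $Y$ is non-separating. By Proposition~\ref{compare} and Lemma~\ref{surgery}, $\SWF(Y,\frakt)$ is $S^1$-locally equivalent to $\SWF(\Sigma,\frakt_\Sigma)$. The latter is $(S^0,0,n_H)$ by (F1). If $\fraks$ is spin, the same argument applies to the $\mathrm{Pin}(2)$-classes.

Suppose next that $Y$ bounds a domain $U\subset X$. Then $b_2(U)=0$ by the Mayer--Vietoris sequence, so $n_H=0$ by Proposition~\ref{closed}. Removing a ball from $U$ gives a connected cobordism from $S^3$ to $Y$ with $b_2=0$. By Lemma~\ref{surgery}, the local class is that of $(S^0,0,0)$, also for $\mathrm{Pin}(2)$ if $\fraks$ is spin.

This proves \eqref{eq:main} and, together with Proposition~\ref{lambda}, part (ii). Fact (F3) gives $\delta(Y,\frakt)=-n_H$.

Finally, suppose that $\frakt$ comes from a spin structure. Since $b_1(Y)=0$, the flat structure induced on $Y$ is gauge equivalent to the one given by this spin structure. Lemma~\ref{nprop}(iii) gives $n_H\equiv\mu(Y,\frakt)\pmod2$, which proves (i).
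\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Let $\frakt_0$ be the spin structure of $Y$, and let $m$ be the odd number $|H^2(Y;\Z)|$. Choose a spin$^c$ structure $\fraks$ on the $4$-manifold and write $\fraks|_Y=\frakt_0+x$ with $x\in H^2(Y;\Z)$. Then $c_1(\fraks)|_Y=2x$. So $\fraks+\frac{m-1}2c_1(\fraks)$ restricts to $\frakt_0+mx=\frakt_0$. The congruences follow from Theorem~\ref{main}(i) and (F3).

If a homology sphere bounds a rational ball, then $\delta=0$ by (F2). This gives the last assertion.
\end{proof}

\section{Obstruction to embeddings within a homology cobordism class}\label{sec:emb}

For a spin rational homology sphere, put
\[
\varepsilon(Y,\frakt)=\delta(Y,\frakt)+\mu(Y,\frakt)\in\Q/2\Z .
\]
This is additive under connected sum. It vanishes if $Y$ has a PSC metric, by (F1), (F3) and Lemma~\ref{nprop}(iii). We look for two spin structures with different $\varepsilon$ such that, whenever one extends as a spin$^c$ structure, so does the other.

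Fix $r\geq1$. Let $N$ be a disjoint union of rational homology spheres such that $2^r$ annihilates the $2$-primary part of $H_1(N;\Z)$. Write $v_{(2)}$ for the $2$-primary component of $v\in H_1(N;\Z)$, and use the linking form to define
\[
\chi_N(v)=2^{r-1}\lk(v_{(2)},v_{(2)})\in\Q/\Z .
\]
The form $2^r\lk$ vanishes on the $2$-primary part. Hence $\chi_N$ is a homomorphism with values in $\{0,\frac12\}$, and it does not depend on the orientation. Regarded as an element of $H^1(N;\Z/2)$, it acts on spin structures.

\begin{lem}\label{extend}
Let $U$ be a compact $4$-manifold with $b_2(U)=0$. Suppose either that $N=\partial U$, or that $U$ is closed and $N\subset U$. If a spin structure $\frakt$ on $N$ extends over $U$ as a spin$^c$ structure, then so does $\frakt+\chi_N$.
\end{lem}

\begin{proof}
It suffices to extend $\chi_N$ to a homomorphism $H_1(U;\Z)\to\Q/\Z$, since we can then twist by the associated flat line bundle.

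Let $N=\partial U$. Since $H_2(U,N;\Q)=0$, the linking form vanishes on the kernel of $H_1(N;\Z)\to H_1(U;\Z)$. If $v$ lies in this kernel, so does $v_{(2)}$, and thus $\chi_N(v)=0$. As $\Q/\Z$ is divisible, $\chi_N$ extends.

In the closed case, cut $U$ along $N$. The result has $b_2=0$ and boundary $-N\sqcup N$. By the first case, it carries a class in $H^1(\,\cdot\,;\Q/\Z)$ that restricts to $\chi_N$ on both copies of $N$. By the Mayer--Vietoris sequence, this class comes from $U$.
\end{proof}

Our examples use the manifold
\[
Z_0=(S^2\times S^2)\big/\big((x,y)\sim(\bar x,-y)\big),
\]
where $x\mapsto\bar x$ is a reflection. It is a rational homology $4$-sphere, and the product metric descends to a PSC metric on it. It is the sphere bundle of $\ell\oplus\R^2$ over $\mathbb{RP}^2$, where $\ell$ is the tautological line bundle. Its total Stiefel--Whitney class is therefore the pull-back of $(1+w_1(\ell))^4=1$, so $Z_0$ is spin.

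\begin{theo}[Kawauchi \cite{Ka09}, Levine {\cite[Theorem 1.1]{Le23}}]\label{levine}
Every strongly negative amphichiral knot bounds a smoothly embedded disk in $Z_0\setminus\operatorname{int}B^4$.
\end{theo}

Let $K=4_1$, let $O$ be the unknot, and put $L_K=S^3_{2^r}(K)$ and $L_O=S^3_{2^r}(O)$. In each of these manifolds, a generator of $H_1$ has self-linking number $\pm2^{-r}$. So $\chi$ is the non-zero element of $H^1(\,\cdot\,;\Z/2)$. The two spin structures are $\frakt_0$, which extends over the trace of the surgery, and $\frakt_0+\chi$.

\begin{lem}\label{LK}
There is a spin rational homology cobordism from $(L_O,\frakt_0)$ to $(L_K,\frakt_0)$. Moreover,
\[
\varepsilon(L_K,\frakt_0)=0\qquad\text{and}\qquad\varepsilon(L_K,\frakt_0+\chi)=1 .
\]
\end{lem}

\begin{proof}
Remove a small ball centered on the disk of Theorem~\ref{levine}. This gives an annulus from $O$ to $K$ in a spin rational homology cobordism from $S^3$ to $S^3$. The Seifert framings correspond along the annulus, since the cobordism has $b_2=0$. Performing $2^r$-surgery along the annulus yields a cobordism $C$ from $L_O$ to $L_K$. By excision it is a rational homology cobordism.

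Restrict the spin structure to the exterior of the annulus. At each end it is the structure induced from $S^3$. Since $2^r$ is even, this extends over the surgery solid torus and gives $\frakt_0$. It therefore extends over the product of the solid torus with an interval, so $C$ is the required spin cobordism. In particular $\varepsilon(L_K,\frakt_0)=\varepsilon(L_O,\frakt_0)=0$.

By Lemma~\ref{extend}, some spin$^c$ structure on $C$ restricts to $\frakt_0+\chi$ at both ends. Hence
\[
\delta(L_K,\frakt_0+\chi)=\delta(L_O,\frakt_0+\chi).
\]
For $J=K$ or $O$, the characteristic sublink of $\frakt_0+\chi$ is $J$ itself. The surgery formula for the Rohlin invariant \cite[Appendix C]{KiMe91} gives
\[
\mu(L_J,\frakt_0+\chi)\equiv\frac{1-2^r}8+\Arf(J)\pmod2 .
\]
Since $\Arf(K)=1$ and $\varepsilon(L_O,\frakt_0+\chi)=0$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{every}]
Let $(Y',\frakt')$ represent the given class. Choose $r\geq1$ so that $2^{r-1}$ annihilates the $2$-primary part of $H_1(Y';\Z)$, and put
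\[
Y=Y'\#L_K\#(-L_O).
\]
By Lemma~\ref{LK}, $(Y,\frakt'\#\frakt_0\#\frakt_0)$ represents the same class.

The character $\chi_Y$ is zero on the first summand and non-zero on the other two. Also $\varepsilon$ vanishes for both spin structures on $-L_O$. By additivity and Lemma~\ref{LK},
\begin{equation}\label{eq:jump}
\varepsilon(Y,\frakt+\chi_Y)=\varepsilon(Y,\frakt)+1\quad\text{for every spin structure }\frakt\text{ on }Y .
\end{equation}
Suppose that $Y$ embeds in a closed spin PSC manifold $X$ with $b_2(X)=0$, and let $\frakt$ be the induced spin structure. By Lemma~\ref{extend}, both $\frakt$ and $\frakt+\chi_Y$ extend over $X$ as spin$^c$ structures. Theorem~\ref{main}(i) says that $\varepsilon$ vanishes on both. This contradicts \eqref{eq:jump}.

For $Y'=S^3$ and $r=1$ we get $Y=S^3_2(4_1)\#\mathbb{RP}^3$. Here $H_1(Y;\Z)=(\Z/2)^2$, so every spin$^c$ structure on $Y$ comes from a spin structure. The same argument then works with any spin$^c$ structure on $X$, and $X$ need not be spin.
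\end{proof}

\section{Examples}\label{sec:ex}

The embeddings in Theorem~\ref{ex} come from the classical relation between $1/q$-surgery on a slice knot and the Gluck twist on the double of its disk; compare \cite{Go75}.

\begin{proof}[Proof of Theorem~\ref{ex}]
Let $\Delta$ be a disk for $K$ as in Theorem~\ref{levine}. Let $X_0=Z_0\#(-Z_0)$ be the double of $Z_0\setminus\operatorname{int}B^4$. It has a PSC metric by (P3).

The double of $\Delta$ is a $2$-sphere with a neighborhood $S^2\times D^2$. This neighborhood meets the connected sum sphere $S^3$ in $e\times D^2$, where $e$ is the equator. The induced framing of $K$ extends over $\Delta$, so it is the Seifert framing, as $b_2(Z_0)=0$.

Let $R_\theta$ be the rotation of $S^2$ through the angle $\theta$ about the polar axis. Form $X_q$ by removing $S^2\times D^2$ and gluing it back by
\[
(x,\theta)\longmapsto(R_{q\theta}x,\theta).
\]
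This changes neither the fundamental group nor the Euler characteristic, so $X_q$ is a rational homology $4$-sphere. The gluing map preserves the torus $e\times S^1$. For a suitable direction of rotation, it adds $q$ longitudes to the meridian. Thus the hypersurface $S^3\subset X_0$ becomes $Y_q\subset X_q$.

If $q$ is even, the loop $\theta\mapsto R_{q\theta}$ is null-homotopic in $SO(3)$. The gluing map then extends over $S^2\times D^2$, so $X_q\cong X_0$ has a PSC metric. A $0$-surgery joining the two sides of $Y_q$ produces a PSC rational homology $S^1\times S^3$ with cross-section $Y_q$. Hence (c) implies (b). Clearly (b) implies (a).

Since $Y_q$ separates $X_q$, it bounds a rational ball. Also $\mu(Y_q)\equiv q\Arf(K)\equiv q\pmod 2$. So (a) implies (c), by Corollary~\ref{cor}.

For the last assertion, blow up $Z_0$ at an interior point of $\Delta$, with either orientation. The result has $b_2=1$ and a PSC metric. The proper transform of $\Delta$ induces the framing $+1$ or $-1$ on $K$, according to the orientation chosen. The union of $B^4$ with a neighborhood of this disk is the trace of the corresponding surgery, and its boundary is $Y_{\pm1}$.
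\end{proof}

\begin{rem}
The proof shows that the Gluck twist $X_1$ of the PSC rational homology $4$-sphere $X_0$ has no PSC metric. For $K=4_1$, the manifolds $Y_{\pm1}$ are $\Sigma(2,3,7)$ with its two orientations. So the least $b_2$ of a closed oriented PSC $4$-manifold containing $\Sigma(2,3,7)$ is exactly one.
\end{rem}

\end{document}
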